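\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\G}{\mathfrak G}
\newcommand{\Lv}{\mathfrak L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\U}{\mathcal U}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\str}{str}

\begin{document}

\title[Parabolic induction for affine Lie superalgebras]
{A short proof of the parabolic induction theorem for affine Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

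\begin{abstract}
Eswara Rao and Futorny proved that, over a non-twisted affine Lie superalgebra, every irreducible module of nonzero level with finite-dimensional weight spaces is parabolically induced from a cuspidal module over a finite-dimensional Levi subsuperalgebra. We give a short proof which treats all types at once and quotes only the Poincar\'e--Birkhoff--Witt theorem and Farkas' lemma. The corresponding theorems for affine Lie algebras and for finite-dimensional Lie superalgebras are not used. The same argument identifies the Levi subsuperalgebra and shows that the weakly integrable modules among these are of highest weight.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\g=\g_0\oplus\g_1$ is a complex basic classical Lie superalgebra \cite{K} with invariant form $(\,,)$, $\h$ is a Cartan subalgebra of $\g_0$, and $\dot\Delta$ is the set of roots. Write $x(n)=x\otimes t^n$. The affine Lie superalgebra
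$$\G=\g\otimes\C[t,t^{-1}]\oplus\C c\oplus\C d$$
has central element $c$ and brackets
$$[x(m),y(n)]=[x,y](m+n)+m\delta_{m,-n}(x,y)c,\qquad [d,x(n)]=nx(n).$$
Its root system $\Delta$ relative to $\cH=\h\oplus\C c\oplus\C d$ consists of the \emph{real} roots $\dot\Delta+\Z\delta$ and the \emph{imaginary} roots $n\delta$, $n\ne0$. In type $A(n,n)$ Eswara Rao and Futorny \cite{RF} work with $\mathfrak{pgl}$. Accordingly, in this type we enlarge $\h$, and with it $\cH$ and $\G$, by the outer derivation of $\g=\mathfrak{psl}(n+1,n+1)$ coming from $\mathfrak{pgl}(n+1,n+1)$. The main theorem does not depend on this convention (Remark~\ref{rem-general}).

A \emph{weight} module is a module $V=\bigoplus_{\lambda\in\cH^*}V_\lambda$ on which $\cH$ acts diagonally, and $P(V)$ is its set of weights. The category $K(\G)$ consists of the weight modules with all $V_\lambda$ finite-dimensional on which $c$ acts by a nonzero scalar, the \emph{level}. Root vectors are always taken $\Z_2$-homogeneous. We write $\inj V$ for the set of real roots having a root vector that acts injectively on $V$.

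A linear function $f:\Q\Delta\to\Q$ defines the \emph{parabolic subset} $\cP=\cP_f=\{\beta\in\Delta\mid f(\beta)\ge0\}$. Put $\cP^0=\cP\cap-\cP$ and
$$\G_\cP^{\pm}=\bigoplus_{\pm f(\beta)>0}\G_\beta,\qquad
\Lv_\cP=\cH\oplus\bigoplus_{\beta\in\cP^0}\G_\beta,\qquad
\G_\cP=\Lv_\cP\oplus\G_\cP^+.$$
If $f(\delta)\neq0$, then $\cP^0$ is a finite set of real roots, so the \emph{Levi subsuperalgebra} $\Lv_\cP$ is finite-dimensional. Let $N$ be an irreducible weight $\Lv_\cP$-module, and let $\G_\cP^+$ act on it by zero. The irreducible quotient $L_\cP(N)$ of $M_\cP(N)=\U(\G)\otimes_{\U(\G_\cP)}N$ is called \emph{parabolically induced}. As in \cite{DMP} and \cite{RF}, $N$ is \emph{cuspidal} if $\inj N$ generates, as a monoid, a subgroup of finite index in $\Z\cP^0$.

Irreducible weight modules with finite-dimensional weight spaces were reduced to cuspidal ones by Fernando \cite{Fe} for reductive Lie algebras, by Dimitrov, Mathieu and Penkov \cite{DMP} for finite-dimensional Lie superalgebras, and by Futorny and Tsylke \cite{FT} for affine Lie algebras at nonzero level. For the cuspidal modules themselves see \cite{M} and \cite{GG}. Our aim is a short proof of the main result of \cite{RF}.

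\begin{thmA}
For every irreducible module $V$ in $K(\G)$ there are a parabolic subset $\cP=\cP_f$ with $f(\delta)\neq0$ and an irreducible cuspidal $\Lv_\cP$-module $N$ with finite-dimensional weight spaces such that $V\simeq L_\cP(N)$.
\end{thmA}

The proof in \cite{RF} rests on three earlier results: complete reducibility of graded Heisenberg modules \cite{F}, the theorem of \cite{FT}, and the theorem of \cite{DMP}. It also requires a separate construction of primitive elements for each of the eight families of superalgebras, usually with several subcases. Later treatments, namely \cite{DG} and \cite{HL} for affine Lie algebras and \cite{Y1}, \cite{Y2} for twisted superalgebras, determine how the injective roots can be arranged along the strings $\alpha+\Z\delta$ and then distinguish cases. The introduction of \cite{Y3} surveys those cases.

The proof below needs none of the three results and no such case distinction. A computation with one Heisenberg subalgebra shows that the $\delta$-strings of weights end in one direction. Farkas' lemma then separates $\delta$ from $\inj V$ by a function $f$. For \emph{any} separating $f$ the algebra $\G_\cP^+$ acts locally finitely, which gives a primitive element. Finally, a separating $f$ that vanishes on as few roots as possible makes $N$ cuspidal. The main saving is that we never have to find out which roots are injective.

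Several ingredients are borrowed. Lemma~\ref{lem-dich}, the use of the cone spanned by $\inj V$, and the passage from local nilpotence to a primitive element come from the finite-dimensional theory \cite{Fe}, \cite{DMP}. The statement of Proposition~\ref{prop-strings} is essentially contained in \cite{FT} and \cite[Proposition~2.1]{RF}. In our direct proof of it, the common eigenvector in Step~1 is a standard device (compare \cite[Proposition~3.1]{HL}), and the comparison of $a_{2m}$ with $a_m^2$ in Step~2 is adapted from the proof of \cite[Proposition~2.1(ii)]{RF}. Proposition~\ref{prop-ind} is standard.

The Levi subsuperalgebra can also be described uniformly. For $X\subset\Delta$ let $\Q_{\geq0}X$ be the set of nonnegative rational combinations of elements of $X$.

\begin{thmB}
Let $V\simeq L_\cP(N)$ with $\cP=\cP_f$ and $N$ as in Theorem~A.
\begin{itemize}
\item[(1)] $\cP^0=\{\gamma\in\Delta\mid \gamma,-\gamma\in\Q_{\ge0}\inj V\}$. Thus $\Lv_\cP$ depends only on $V$.
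\item[(2)] $\cP^0$ lies in the span of its even roots, and reduction modulo $\delta$ maps it bijectively onto $\{\alpha\in\dot\Delta\mid f(\alpha)\in\Z f(\delta)\}$.
\item[(3)] In types $A(m,n)$ and $C(n)$ the set $\cP^0$ contains no odd root.
\end{itemize}
\end{thmB}

In case (3) the Levi subsuperalgebra is a reductive Lie algebra, so Mathieu's classification \cite{M} applies to $N$. In \cite[Theorem~B]{RF} the main theorem is supplemented by a type-by-type list of Levi subsuperalgebras. We do not reprove that list, and Remark~\ref{rem-list} exhibits a case missing from it.

Our last topic is integrability. Chari \cite{C} showed that the irreducible integrable objects of $K(\G)$ are highest weight modules when $\G$ is an affine Lie algebra. For superalgebras the appropriate notion is that of Kac and Wakimoto \cite{KW}. A module is \emph{weakly integrable} if it is locally finite over $\g_0$ and integrable over the affinization of some simple ideal of $\g_0$. We recover \cite[Theorems~C and~8.1]{RF} in a few lines.

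\begin{thmC}
An irreducible module in $K(\G)$ which is locally finite over $\g_0$, in particular a weakly integrable one, is a highest weight module.
\end{thmC}

\section{Preliminaries}

Besides the Poincar\'e--Birkhoff--Witt (PBW) theorem we quote one classical fact \cite[Chapter~7]{S}.

\begin{lemma}[Farkas]\label{lem-farkas}
Let $X$ be a finite subset of a finite-dimensional $\Q$-vector space $E$, and let $\gamma\in E\setminus\Q_{\ge0}X$. Then some linear function $g:E\to\Q$ satisfies $g(\gamma)>0$ and $g\le0$ on $X$.
\end{lemma}

From now on $V$ is an irreducible module in $K(\G)$.

\begin{lemma}\label{lem-dich}
A root vector $y$ of a real root acts on $V$ either injectively or locally nilpotently.
\end{lemma}

\begin{proof}
Put $z=y$ if $y$ is even, and $z=y^2=\frac12[y,y]$ if $y$ is odd. Since $\dot\Delta$ is finite, $\ad z$ is nilpotent on $\G$. The identity $z^nx=\sum_j\binom nj\big((\ad z)^jx\big)z^{n-j}$, $x\in\G$, shows that the vectors killed by a power of $z$ form a submodule. If $y$ is not injective, this submodule is nonzero and hence equals $V$.
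\end{proof}

Replacing $t,c,d$ by $t^{-1},-c,-d$ preserves the formulas defining $\G$ and replaces $\delta$ by $-\delta$. So we are free to choose the sign of $\delta$.

\begin{prop}\label{prop-strings}
The sign of $\delta$ can be chosen so that, for every $\mu\in\cH^*$, we have $V_{\mu+n\delta}=0$ for all sufficiently large $n$.
\end{prop}

\begin{proof}
Choose $h\in\h\cap\g$ with $(h,h)\ne0$, and let $a_n$ be the operator $h(n)$ on $V$. Since the level is nonzero,
$$[a_m,a_n]=m\kappa\,\delta_{m,-n}\quad\text{with }\kappa\neq0.$$
Let $V^+=\{u\in V\mid a_nu=0\text{ for all sufficiently large }n\}$.

\smallskip
\emph{Step 1: $V^+\ne0$ for a suitable sign of $\delta$.}
The operators $a_{-n}a_n$, $n>0$, commute, so they have a common eigenvector $v$ in some weight space $V_\lambda$. Applying $a_{\pm n}$ changes the eigenvalue of $a_{-n}a_n$ by $\mp n\kappa$ and leaves the other eigenvalues unchanged. Hence the nonzero vectors among $a_{n+1}a_{-n}v\in V_{\lambda+\delta}$, $n>0$, have distinct systems of eigenvalues and are linearly independent. The same holds for the vectors $a_{-n-1}a_nv\in V_{\lambda-\delta}$. Both weight spaces are finite-dimensional, so there is $p>0$ with
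\begin{equation}\label{eq1}
a_{n+1}a_{-n}v=a_{-n-1}a_nv=0\qquad(n\ge p).
\end{equation}
The vectors $a_pa_{-p}v$ and $a_{-p}a_pv$ are multiples of $v$ which differ by $p\kappa v$. Changing the sign of $\delta$ interchanges them and preserves \eqref{eq1}, so we may assume that $a_pa_{-p}v\ne0$.

Suppose that $n\geq p$ and that $a_na_{-n}v$ is a nonzero multiple of $v$. Applying $a_n$ to $a_{n+1}a_{-n}v=0$ gives $a_{n+1}v=0$, and therefore $a_{n+1}a_{-n-1}v=(n+1)\kappa v$. By induction $a_nv=0$ for all $n>p$.

\smallskip
\emph{Step 2: $V^+=V$.}
It suffices to show that $V^+$ is a submodule. It is stable under $\cH$. Take $u\in V_\mu$ with $a_mu=0$ for all $m\ge p$, where $p>0$, and take $x\in\g$ of weight $\alpha\in\dot\Delta\cup\{0\}$. We must show that all the vectors $u_n=x(n)u$ lie in $V^+$. With $s=\alpha(h)$ we have
\begin{equation}\label{eq2}
a_mu_n=s\,u_{m+n}\qquad(m\ge p,\ m+n\neq0).
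\end{equation}
This settles the case $s=0$, so let $s\ne0$. By \eqref{eq2} the operator $D_m=sa_{2m}-a_m^2$, $m\ge p$, kills $u_n$ for every $n>0$. If $m$ is odd, then $a_m$ commutes with every $a_{-2n}$. Hence
$$D_m\,a_{-2n}u_{2n}=2ms\kappa\,\delta_{m,n}\,u_{2n}\qquad(m,n\ge p\text{ odd}).$$
The vectors $a_{-2n}u_{2n}$, with $n\geq p$ odd, lie in the finite-dimensional space $V_{\mu+\alpha}$, so they satisfy a nontrivial linear relation. Applying the $D_m$ to this relation, we find that $u_q=0$ for some $q>0$. Then \eqref{eq2} gives $u_j=0$ for all $j\ge q+p$. By \eqref{eq2} again, every $u_n$ lies in $V^+$.

\smallskip
\emph{Step 3: the strings end.}
Given $\mu$, Step~2 provides $p>0$ with $a_nV_\mu=0$ for all $n\ge p$. For such $n$ and for $u\in V_{\mu+n\delta}$,
$$0=a_na_{-n}u=a_{-n}a_nu+n\kappa u.$$
Thus $a_n:V_{\mu+n\delta}\to V_{\mu+2n\delta}$ is injective for every $n\ge p$. Consequently $a_{2^jn}\cdots a_{4n}a_{2n}a_n$ is injective on $V_{\mu+n\delta}$ for every $j$. But its factors commute, and $a_{2^jn}$ kills $V_{\mu+n\delta}$ for large $j$ by Step~2. So $V_{\mu+n\delta}=0$.
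\end{proof}

We fix the sign of $\delta$ as in Proposition~\ref{prop-strings}.

\section{Parabolically induced modules}\label{sec-ind}

Let $\cP=\cP_f$. We grade a module with weights in $\lambda+\Z\Delta$ by giving the weight $\lambda+\nu$ the degree $f(\nu)$. By PBW, $M_\cP(N)=\U(\G_\cP^-)\otimes N$, and $N$ is its component of highest degree. Every proper submodule is graded and meets $N$ trivially. So the irreducible quotient $L_\cP(N)$ exists, is unique, and has $N$ as its component of highest degree.

A nonzero weight vector killed by $\G_\cP^+$ is called \emph{$\cP$-primitive}.

\begin{prop}\label{prop-ind}
If $V$ has a $\cP$-primitive element $v$ of weight $\lambda$, then its degree zero component $N=\bigoplus_{f(\nu)=0}V_{\lambda+\nu}$ is an irreducible $\Lv_\cP$-module and $V\simeq L_\cP(N)$.
\end{prop}

\begin{proof}
We may take $v$ to be $\Z_2$-homogeneous. Then $V=\U(\G_\cP^-)\U(\Lv_\cP)v$ has no component of positive degree, so $\G_\cP^+N=0$. If $N'\subset N$ is a nonzero $\Lv_\cP$-submodule, then $V=\U(\G_\cP^-)N'$, and comparing components of degree zero gives $N'=N$. The inclusion $N\subset V$ now makes $V$ an irreducible quotient of $M_\cP(N)$.
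\end{proof}

\section{Existence of primitive elements}

Call a linear function $f:\Q\Delta\to\Q$ \emph{separating} if $f(\delta)>0$ and $f\le0$ on $\inj V$.

\begin{prop}\label{prop-key}
\begin{itemize}
\item[(i)] A separating function exists.
\item[(ii)] If $f$ is separating, then $V$ contains a $\cP_f$-primitive element.
\end{itemize}
\end{prop}

\begin{proof}
Fix a nonzero $v\in V_\lambda$. Proposition~\ref{prop-strings}, applied to the finitely many $\mu=\lambda+\alpha$ with $\alpha\in\dot\Delta\cup\{0\}$, gives $p$ such that
\begin{equation}\label{eq3}
x(n)v=0\qquad(x\in\g,\ n\ge p).
\end{equation}

(i) By \eqref{eq3}, each nonempty set $(\alpha+\Z\delta)\cap\inj V$, $\alpha\in\dot\Delta$, has an element with largest coefficient of $\delta$. Let $X$ be the finite set of these elements. Suppose that $\delta\in\Q_{\ge0}X$. Clearing denominators, we obtain a product of injective root vectors of total weight $m\delta$ with $m>0$. Applying its powers to $v$ gives $V_{\lambda+jm\delta}\neq0$ for all $j\geq0$, contrary to Proposition~\ref{prop-strings}. So Lemma~\ref{lem-farkas} yields $f$ with $f(\delta)>0$ and $f\le0$ on $X$. Since $\inj V\subset X-\Z_{\ge0}\delta$, this $f$ is separating.

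(ii) Let $\cP=\cP_f$, and choose a basis of $\G_\cP^+$ consisting of root vectors $x(n)$. Each of them is locally nilpotent on $V$. For real roots this follows from Lemma~\ref{lem-dich}, since $f\leq0$ on $\inj V$. For imaginary roots it follows from Proposition~\ref{prop-strings}.

As $f(\delta)>0$, the integers $n$ occurring in the basis are bounded below. So only finitely many basis vectors $y_1,\dots,y_l$ have $n<p$, and all the others kill $v$ by \eqref{eq3}. Order the basis with $y_1,\dots,y_l$ first. Then PBW gives
$$\U(\G_\cP^+)v=\C[y_1]\,\C[y_2]\cdots\C[y_l]\,v.$$
This space is finite-dimensional, because each $y_i$ is locally nilpotent. A weight vector of largest degree in it is $\cP$-primitive.
\end{proof}

\section{Irreducible modules in $K(\G)$}

\begin{proof}[\bf Proof of Theorem A]
By Proposition~\ref{prop-key}(i) we can choose a separating $f$ that vanishes on the least possible number of roots. Let $\cP=\cP_f$. By Propositions~\ref{prop-key}(ii) and~\ref{prop-ind}, $V\simeq L_\cP(N)$ for an irreducible $\Lv_\cP$-submodule $N\subset V$. It remains to show that $N$ is cuspidal. By Lemma~\ref{lem-dich}, $\inj N=\cP^0\cap\inj V$.

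Suppose that some $\gamma\in\cP^0$ is not in $\Q_{\ge0}\inj N$. Lemma~\ref{lem-farkas} gives $g:\Q\Delta\to\Q$ with $g(\gamma)>0$ and $g\le0$ on $\inj N$. The ratio $g/f$ is bounded on $\Delta\setminus\cP^0$, since it tends to $g(\delta)/f(\delta)$ at both ends of each of the finitely many strings $\alpha+\Z\delta$. So for small rational $\varepsilon>0$ the function $f+\varepsilon g$ has the same sign as $f$ on every root outside $\cP^0$. It is therefore separating, and the roots on which it vanishes lie in $\cP^0\setminus\{\gamma\}$. This contradicts the choice of $f$.

Thus every root in $\cP^0=-\cP^0$ has a positive multiple in the monoid $\Gamma$ generated by $\inj N$. If $\beta\in\inj N$ and $-m\beta\in\Gamma$ with $m\geq1$, then $-\beta=-m\beta+(m-1)\beta\in\Gamma$. So $\Gamma$ is a group, and it has finite index in $\Z\cP^0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem B]
(1) The degrees in $L_\cP(N)$ are bounded above, so $f\le0$ on $\inj V$. Hence $f(\gamma)=0$ whenever $\gamma$ and $-\gamma$ lie in $\Q_{\ge0}\inj V$. Conversely, $\cP^0\subset\Q_{\ge0}\inj N$ by cuspidality, and $\inj N\subset\inj V$ by Lemma~\ref{lem-dich}.

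(2) The square of an injective odd root vector is a nonzero even root vector. So $\inj N$, and with it $\cP^0$, lies in the span of the even roots of $\cP^0$. The second assertion follows by solving $f(\alpha+n\delta)=0$ for $n$.

(3) In these types some element of $\h$ centralizes $\g_0$ and has eigenvalues $\pm1$ on $\g_1$. So no odd root lies in the span of the even roots, and (2) applies.
\end{proof}

\begin{remark}
Theorem~A also holds under the other readings of its terms found in \cite{RF}.
\begin{itemize}
\item[(1)] One may reserve the name Levi subsuperalgebra for the subalgebra $\G_\cP^0$ generated by the $\G_\beta$, $\beta\in\cP^0$. The even roots of $\cP^0$ form a finite root system, so $\cH$ is spanned by their coroots and their common kernel $\mathfrak z$. By Theorem~B(2), $\mathfrak z$ is central in $\Lv_\cP=\G_\cP^0+\mathfrak z$, and so it acts on $N$ by scalars. Hence $N$ is irreducible over $\G_\cP^0$, with the same weight spaces.
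\item[(2)] One may define cuspidal to mean not parabolically induced. If our $N$ is induced with respect to a linear function $g$, then $g\le0$ on $\inj N$. Hence $g=0$ on $\cP^0$ and the induction is trivial. If one admits induction from all additively closed $\cR$ with $\cR\cup-\cR=\cP^0$, take a minimal such $\cR$, possibly $\cP^0$ itself, from which $N$ is induced, and let $N'$ be the inducing module. By transitivity of induction, $N'$ is not properly induced, and $V$ is induced from $N'$ through the parabolic subset $\cR\cup(\cP\setminus\cP^0)$.
\end{itemize}
\end{remark}

\begin{remark}\label{rem-general}
\begin{itemize}
\item[(1)] The proof of Theorem~A uses neither the simplicity of $\g$ nor the non-degeneracy of the form. It needs only the root decomposition of the finite-dimensional algebra $\g$, with $\dot\Delta=-\dot\Delta$, and an element $h\in\h\cap\g$ with $(h,h)\neq0$. So it applies to simple Lie algebras. For $n\geq2$ it applies to $\mathfrak{psl}(n,n)$, $\mathfrak{sl}(n,n)$ and $\mathfrak{gl}(n,n)$ with the supertrace form, and to $\mathfrak{pgl}(n,n)$ with the form $\str(x)\str(y)$.
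\item[(2)] The proof also applies to the twisted affine Lie algebras and superalgebras. Let $\sigma$ be the twisting automorphism, of order $r$. Replace $\h$ by $\h^\sigma$, and $\dot\Delta$ by the set of nonzero $\h^\sigma$-weights of $\g$. In the proof of Proposition~\ref{prop-strings} take $a_n=h(rn)$ and $u_n=x(j+rn)u$, where $x(j)\in\G$ and $0\le j<r$, and read $r\delta$ for $\delta$ and $\alpha+j\delta$ for $\alpha$. The rest is unchanged.
\end{itemize}
\end{remark}

\begin{remark}\label{rem-list}
The Levi subsuperalgebra can have two simple summands with nonzero odd part, whereas every entry of the list in \cite[Theorem~B(3)]{RF} has at most one. Let $\g=\mathfrak{osp}(5,4)$, with odd roots $\pm\eta_j$ and $\pm\epsilon_i\pm\eta_j$ ($i,j=1,2$). Let $\cP=\cP_f$, where
$$f(\delta)=2,\qquad f(\epsilon_1)=f(\epsilon_2)=f(\eta_1)=1,\qquad f(\eta_2)=0.$$
Then $\G_\cP^0\simeq\mathfrak{osp}(4,2)\oplus\mathfrak{osp}(1,2)$, and the even part of $\Lv_\cP$ is the sum of its centre and four copies of $\mathfrak{sl}(2)$. Let $M$ be a tensor product of four irreducible cuspidal $\mathfrak{sl}(2)$-modules, with the centre acting by a character that is nonzero on $c$. Let $N$ be an irreducible quotient of the $\Lv_\cP$-module induced from $M$. Its weight spaces are finite-dimensional, as are the graded components of $\U(\G_\cP^-)$, so $V=L_\cP(N)$ lies in $K(\G)$. Since $M$ embeds in $N$, Lemma~\ref{lem-dich} puts all even roots of $\cP^0$ in $\inj V$. They span $\Q\cP^0$, so $N$ is cuspidal.

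No other choice of parabolic subset avoids this Levi subsuperalgebra. Suppose that $V$ is induced from a cuspidal module through an additively closed $\cR$ with $\cR\cup-\cR=\Delta$ and $\cR^0=\cR\cap-\cR$ finite. Then $\cR^0\subset\cP^0$, as in the proof of Theorem~B(1). Injective roots cannot lie in $\cR\setminus\cR^0$, so $\cR^0$ contains the even roots of $\cP^0$. Each odd root of $\cP^0$ is joined to its negative by a chain of roots whose steps are such even roots. Hence $\cR^0=\cP^0$.
\end{remark}

\section{Weakly integrable modules}

\begin{proof}[\bf Proof of Theorem C]
Let $V$ be locally finite over $\g_0$. We claim that $n<0$ whenever $\alpha+n\delta\in\inj V$ with $\alpha\in\dot\Delta$. Squaring the root vector if it is odd, we may assume that $\alpha$ is a root of $\g_0$. Then $V$ is a sum of finite-dimensional modules over the corresponding $\mathfrak{sl}(2)\subset\g_0$. So $n\ne0$, and $P(V)$ is stable under the reflection $s_\alpha$, which fixes $\delta$. Being stable under addition of $\alpha+n\delta$, the set $P(V)$ is then stable under addition of $-\alpha+n\delta$, and hence of $2n\delta$. Proposition~\ref{prop-strings} gives $n<0$.

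Choose any linear function on $\Q\dot\Delta$ that vanishes on no root, and extend it to a function $f$ on $\Q\Delta$ with $f(\delta)>|f(\alpha)|$ for all $\alpha\in\dot\Delta$. By the claim, $f$ is separating. Moreover
$$\cP_f=\{\alpha\in\dot\Delta\mid f(\alpha)>0\}\cup\{\alpha+n\delta\mid\alpha\in\dot\Delta\cup\{0\},\ n>0\}$$
is a standard set of positive roots of $\G$. The element provided by Proposition~\ref{prop-key}(ii) is a highest weight vector for it.
\end{proof}

\end{document}
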